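# The Query Complexity of Cake Cutting for Five and Six Players

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that computing a connected $\epsilon$-envy-free allocation in the Robertson-Webb model has deterministic query complexity $\Theta(\log^2\frac1\epsilon)$, both for five players and for six. The best published lower bound was $\Omega(\log\frac1\epsilon)$ in both cases, and the best published upper bound for six players was $O(1/\epsilon)$. Our lower bound holds for densities between two positive constants, so it also rules out moving knife protocols. Our upper bound places no restriction on the densities.

## 1 Introduction

Cake cutting models the division of a heterogeneous resource among players with private preferences. An envy-free allocation in which every player gets one interval always exists [Str80, Su99]. With three or more players, however, no finite protocol in the Robertson-Webb (RW) model can always find one [Str08]. This leads to the question of how many queries are needed when envy $\epsilon$ is allowed.

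Brânzei and Nisan [BN22] answered this question for three players, where the complexity is $\Theta(\log\frac1\epsilon)$. For larger $n$ they gave the bounds $\Omega(\log\frac1\epsilon)$ and $O(n/\epsilon)$. Hollender and Rubinstein [HR23] then found a protocol for four players with $O(\log^2\frac1\epsilon)$ queries.

Mackenzie and Suzuki [MS26] recently obtained $O(\log\frac1\epsilon)$ for four players, $O(\log^2\frac1\epsilon)$ for five, and a lower bound of $\Omega(\epsilon^{-1/3})$ for seven or more. Independently, Filos-Ratsikas, Hollender, Latifian and Tyrovolas [FHLT26] gave a polylogarithmic protocol for five players with monotone valuations. These works leave a logarithmic gap for five players and an exponential gap for six.

### 1.1 Our Contribution

We close both gaps. As Table 1 shows, the order of the deterministic query complexity is now known for every $n\le6$.

| Players | Upper bound | Lower bound |
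|---|---|---|
| $n=3$ | $O(\log\epsilon^{-1})$ [BN22] | $\Omega(\log\epsilon^{-1})$ [BN22] |
| $n=4$ | $O(\log\epsilon^{-1})$ [MS26] | $\Omega(\log\epsilon^{-1})$ [BN22] |
| $n=5$ | $O(\log^2\epsilon^{-1})$ [MS26] | $\Omega(\log^2\epsilon^{-1})$ (∗) |
| $n=6$ | $O(\log^2\epsilon^{-1})$ (∗) | $\Omega(\log^2\epsilon^{-1})$ (∗) |
| fixed $n\ge7$ | $O(1/\epsilon)$ [BN22] | $\Omega(\epsilon^{-1/3})$ [MS26] |

*Table 1: Deterministic query complexity of connected $\epsilon$-envy-free allocations. New results are marked (∗).*

The lower bound hides the solution on a hidden curve, as in the herringbone construction for Tarski fixed points [EPRY20]. The new difficulty is that an RW answer is a real number, which could locate the curve exactly. Our adversary prevents this by moving parts of the curve that the protocol has not seen. Cyclic indifferences go back to [Str08], and an adversary that loses a constant factor per query appears in [BN22]. Giving each player two regions and summing the envy inequalities is a device of [KRS26, MS26].

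The upper bound maintains a set of candidate solutions with nonzero topological index. Index-based bisection is used in [DQS12, MS26], and repeated shrinking of a candidate set in [CLY24]. Divisions in which certain pieces have spare demand appear in [MSu19, FHLT26, MS26]. The new ingredient is that every candidate can be searched for along the first cut or along the second, and that the two searches can be combined.

## 2 Model

The cake is $[0,1]$. Each player $e$ has an additive valuation $V_e$, given by a nonnegative density of total mass one. A *connected allocation* consists of cuts $0=x_0\le x_1\le\dots\le x_n=1$ and a bijection between the players and the pieces, where piece $j$ is $[x_{j-1},x_j]$. It is *$\epsilon$-envy-free* if no player values another piece more than $\epsilon$ above their own.

A protocol may ask two kinds of queries [WS07]:

- $Cut_e(\alpha)$ returns a point $y$ with $V_e([0,y])=\alpha$.
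- $Eval_e(y)$ returns $V_e([0,y])$.

In the RW model, evaluations and output cuts must use points returned earlier. In the stronger $RW^+$ model of [BN22], they may use any points. Protocols are deterministic, only queries are counted, and $\epsilon$ is sufficiently small.

## 3 Envy-Free Allocations

We begin with the upper bound, which is proved in Appendix A.

**Theorem 3.1.** *For six players with arbitrary densities, a connected $\epsilon$-envy-free allocation can be computed with $O(\log^2\frac1\epsilon)$ RW queries.*

The rest of this section shows that this bound and the five-player bound of [MS26] are optimal.

**Theorem 3.2.** *For $n\in\{5,6\}$, computing a connected $\epsilon$-envy-free allocation requires $\Omega(\log^2\frac1\epsilon)$ queries. This holds in the $RW^+$ model, and for densities between two positive absolute constants.*

### 3.1 The Instances

Players are named by ordered pairs $(i,i')$ that form a cycle through $1,\dots,n$. We use the following matrices $M$, with a row for each player and a column for each cut.

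$$
\begin{array}{c|rrrr}
n=5&1&2&3&4\\\hline
(1,3)&1&1&-2&0\\
(3,5)&0&-2&1&1\\
(5,2)&2&-1&0&-1\\
(2,4)&-2&2&2&-2\\
(4,1)&-1&0&-1&2
\end{array}
\qquad
\begin{array}{c|rrrrr}
n=6&1&2&3&4&5\\\hline
(1,3)&1&1&-2&0&0\\
(3,5)&0&-1&1&1&-1\\
(5,2)&2&-1&0&-2&1\\
(2,6)&-2&1&0&0&1\\
(6,4)&0&0&2&-1&-1\\
(4,1)&-1&0&-1&2&0
\end{array}
$$

By inspection:

- All rows and columns sum to zero, and $|i-i'|\ge2$ for every player.
- Row $(i,i')$ is positive in columns $i$ and $i'-1$, negative in columns $i-1$ and $i'$, and zero elsewhere.
- Every row has at least three nonzero entries, and any two columns are both nonzero in at least two rows.

Let $\mathcal V$ be the space of vectors $z=(z_{ej})$, indexed by the nonzero entries of $M$, with $\sum_eM_{ej}z_{ej}=0$ for all $j$. Put $g_e(z)=\sum_jM_{ej}z_{ej}$. The all-ones vector $\mathbf 1$ lies in $\mathcal V$, and $g(\mathbf 1)=0$.

Let $a=(3,5)$, and let $b$ be $(2,4)$ if $n=5$ and $(6,4)$ if $n=6$. For $k\in\{3,4\}$, let $r^k\in\mathcal V$ have entry $1/M_{ak}$ at $(a,k)$, entry $-1/M_{bk}$ at $(b,k)$, and zeros elsewhere. Then $g(r^3)=g(r^4)$. This vector is $1$ at $a$, $-1$ at $b$, and zero elsewhere.

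Define $\mathrm{room}(w)=2\min w-\max w$. It is 3-Lipschitz in the maximum norm and is at most $\min w$. For $\lambda\ge0$ it satisfies $\mathrm{room}(\lambda w+t\mathbf 1)=\lambda\,\mathrm{room}(w)+t$.

**Definition 1.** Fix $0<\eta\le1/100$. A *spine* is a polygonal path in $\mathcal V$ from $-\eta r^3$ to $\mathbf 1+\eta r^3$ whose steps have nonnegative room, and along which $g(z)=\sigma\, g(r^3)$ for a varying scalar $\sigma$.

We parametrize a spine by $\tau=z_{(1,3),1}\in[0,1]$. Every coordinate then has slope in $[1/2,2]$. Moreover $\sigma(0)=-\eta$ and $\sigma(1)=\eta$.

A spine defines an instance, which we describe before rescaling the cake and normalizing the values. The cake is $B_1W_1B_2\cdots W_{n-1}B_n$. The *blocks* $B_i$ have length 3 and the *windows* $W_j$ have length 1. Let $h$ be a large constant and $\omega$ a small one.

- For each $j$, fix a row $e_j$ with $M_{e_jj}\ne0$, taking $e_1=(1,3)$. Identify $W_j$ with the spine so that position is an increasing affine function of $z_{e_jj}$.
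- If $M_{ej}\ne0$, player $e$ values the part of $W_j$ up to $z(\tau)$ at $|M_{ej}|(z_{ej}(\tau)-z_{ej}(0))$.
- Player $e=(i,i')$ has density $h$ on the outer thirds of $B_i$ and $B_{i'}$. On the middle third of $B_k$, for $k\in\{i,i'\}$, the density is $h+|M_{ek}|z_{ek}(0)-|M_{e,k-1}|z_{e,k-1}(1)$. Terms for nonexistent columns are omitted.
- Everywhere else, player $e$ has the *background* density $\omega$.

All densities lie between positive constants. The value of a whole block or window does not depend on the spine. Given an allocation, let $\tau_j$ be the parameter of the point of $W_j$ nearest to cut $j$.

**Lemma 3.3.** *There are constants $h,\omega,C>0$ such that, for every spine, every connected $\epsilon$-envy-free allocation satisfies $|\sigma(\tau_1)|\le C\epsilon$.*

*Proof.* In unnormalized values, the envy is at most $\epsilon'=O(\epsilon)$.

*Step 1: the cuts are near the windows.* Hidden constants in this step do not depend on $h$ or on $\omega\le1$. Suppose a piece contains a block except for value $O(1)$, and a player of that block does not own the piece. This player's own piece is worth at least $3h-O(1)$ to them. So it contains their other block except for value $O(1)$. The second player of that block does not own this piece, and we can repeat the argument.

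Some block has no cut in its interior. Starting there and going around the cycle, we find that piece $i$ contains $B_i$ except for value $O(1)$. We also find that either every player $(i,i')$ owns piece $i$, or every player $(i,i')$ owns piece $i'$. For large $h$, cut $j$ therefore lies in $W_j$ or in an adjacent third of a block.

*Step 2: every player is nearly indifferent.* For $e=(i,i')$, let $G_e$ be the value of piece $i$ minus that of piece $i'$. By construction,
$$G_e=\sum_jM_{ej}z_{ej}(\tau_j)-\ell_i+\ell_{i'}.$$
Here $\ell_i$ is $h$ times the length of $B_i$ outside piece $i$, minus $\omega$ times the length of other blocks inside piece $i$. Since the spine lies in $\mathcal V$, we have $\sum_eG_e=0$. Either all $G_e\ge-\epsilon'$ or all $G_e\le\epsilon'$. Hence $|G_e|\le n\epsilon'$.

*Step 3: the cuts follow the spine.* Compare the allocation with the division that cuts every window at $z(\tau_1)$, where $G_e$ would equal $g_e(z(\tau_1))$. Let $y_j$ be the signed displacement of cut $j$ from that division. We ignore the background density, which changes $G_e$ by at most $4\omega\max|y_j|$.

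Consider piece $i$ as seen by a player of $B_i$. An end that moves inward by $|y|$ costs $\Theta(|y|)$. An end that moves outward gains between $0$ and $O(|y|)$. More precisely:

- If $\tau_1\le1/2$, outward moves to the right gain $\Theta(|y|)$. If $\tau_1\ge1/2$, outward moves to the left do.
- If $y_1>0$, then $\tau_1=1$ and moves to the right gain nothing. If $y_1<0$, then $\tau_1=0$ and moves to the left gain nothing. In particular, cut 1 never yields a gain.

Let $\theta_0=\epsilon'+\omega\max|y_j|$, and let $\Lambda$ be a large constant depending only on $h$. Some $\theta=\Lambda^k\theta_0$ with $0\le k\le n$ has none of $|y_1|,\dots,|y_{n-1}|,|\sigma(\tau_1)|$ in $(\theta,\Lambda\theta]$. Replace every $y_j$ with $|y_j|\le\theta$ by zero. All $G_e$ remain $O(\theta)$.

Say a piece *clearly loses* if one end moves inward and neither end yields a gain. Say it *clearly gains* if neither end moves inward and one end gains $\Omega(\Lambda\theta)$. The players of the pairs $\{1,3\},\{1,4\},\{2,5\},\{2,n\}$ have $g_e=0$ on the spine. So in each of these pairs:

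- if one piece clearly loses, the other has an end that moves inward;
- if one piece clearly gains, the other has an end that yields a gain.

In particular, pieces 3 and 4 do not clearly gain. Also, if piece 2 clearly loses, then $y_{n-1}>0$, and hence $y_4>0$.

Suppose $y_2<0$. Then piece 2 clearly loses, so $y_4>0$. Whatever the sign of $y_3$, one of pieces 3 and 4 now clearly gains, a contradiction. Thus $y_2\ge0$. There are three cases.

- **$y_1>0$.** Pieces 3 and 4 do not clearly lose, and moves to the right gain nothing. This forces $y_2=y_3=0$. Piece 2 clearly loses, so $y_4>0$ and piece 5 clearly loses. As $\sigma(\tau_1)=\eta>0$, we get $G_a=\Omega(\Lambda\theta)$, a contradiction.
- **$y_1<0$.** Piece $n$ has no gain, so piece 2 does not clearly gain, and $y_2=0$. Then piece 5 does not clearly lose. Neither does piece $n$, so piece 5 has no end that moves inward. Piece 1 clearly loses, so $y_3<0$ and piece 3 clearly loses. As $\sigma(\tau_1)<0$, we get $-G_a=\Omega(\Lambda\theta)$, a contradiction.
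- **$y_1=0$.** Pieces 1 and 2 have no end that moves inward, so none of the pieces $3,\dots,n$ clearly loses. From right to left, this gives $y_{n-1}\le0,\dots,y_2\le0$, so $y_2=0$. From left to right, it then gives $y_3=\dots=y_{n-1}=0$. Thus $\sigma(\tau_1)=O(\theta)$, and so $|\sigma(\tau_1)|\le\theta$.

Hence the original $|y_j|$ and $|\sigma(\tau_1)|$ are all at most $\Lambda^n\theta_0$. Taking $\omega=\Lambda^{-n}/2$ gives $\theta_0\le2\epsilon'$, which proves the lemma. ∎

### 3.2 The Adversary

A *probe* $(e,j,\alpha)$ asks for column $j$ of the spine point with $z_{ej}=\alpha$. We call $\alpha$ its *level*. A query that concerns a point inside a window can be answered with one probe. The answer to any other query does not depend on the spine.

Fix $\rho=\sqrt\epsilon$ and $c=1/100$. The *spread* of a vector is its maximum minus its minimum.

**Definition 2.** A *chain* is a sequence of $k$ points of $\mathcal V$ with $g=0$. Each point has an *owner*, which is a column, and some number $p$ of the steps between consecutive points are marked *tight*. With $\delta=\frac{\rho}{24}c^{2k-p}$, we require that:

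1. a tight step joins points with the same owner and is a nonnegative multiple of $\mathbf 1$;
2. every other step has room at least $\delta$;
3. every point has spread at most $\rho/24-\delta$.

Of each point, the protocol will have seen only the column that owns it.

**Lemma 3.4.** *Given a chain and a probe $(e,j,\alpha)$, one can obtain a chain with one more point, which has owner $j$ and $z_{ej}=\alpha$. Old points may move, but the column that owns each of them does not change.*

*Proof.* For an empty chain use $\alpha\mathbf 1$. Otherwise, let the tight steps be $t_1\mathbf 1,t_2\mathbf 1,\dots$, sorted so that $t_1\ge t_2\ge\cdots$. Let $i$ be the largest index with $t_i\ge c^i\delta$, or $0$ if there is none. Unmark the first $i$ of these steps. The result is a chain, and for its new value of $\delta$ the remaining tight steps have total length at most $2c\delta$.

A *cluster* is a maximal run of points joined by tight steps. Its *range* is the interval spanned by its $(e,j)$-coordinates. Distinct ranges are at least $\delta$ apart, so at most one is within $c\delta$ of $\alpha$.

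If such a cluster has owner $j$, add to it a point $z+t\mathbf 1$ with $(e,j)$-coordinate $\alpha$, where $z$ is in the cluster. This creates one more tight step, and an adjacent step loses at most $c\delta$ of its room.

If such a cluster has owner $j_0\ne j$, we move it. Choose a column $j'\notin\{j,j_0\}$ with $M_{ej'}\ne0$, and a row $e'\ne e$ that is nonzero in columns $j$ and $j'$. Consider the vector with entries
$$1/M_{ej},\quad -1/M_{ej'},\quad -1/M_{e'j},\quad 1/M_{e'j'}$$
at the corresponding four positions. It lies in $\mathcal V$, has $g=0$, and vanishes on column $j_0$. Add a multiple of it to the cluster so that the range moves by $4c\delta$. Coordinates change by at most $8c\delta$. So rooms fall by at most $24c\delta$, and spreads rise by at most $16c\delta$.

In all cases not yet finished, $\alpha$ is now at least $c\delta$ from every range. If it lies between the coordinates of consecutive points $z,z'$, choose the new point on the segment from $z+c\delta\mathbf 1$ to $z'-c\delta\mathbf 1$. Otherwise, translate the first or last point along $\mathbf 1$. The new steps have room at least $c\delta$, and the largest spread does not increase.

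In every case the new value of $\delta$ is at most $c\delta$, so we have a chain. ∎

*Proof (of Theorem 3.2).* Put $\eta=2C\epsilon$. Let $m=\Theta(\log\frac1\epsilon)$ be an integer with $\frac\rho{24}c^{2m}\ge6\eta$, and let $m'=\lfloor\frac18\log_2\frac1\epsilon\rfloor$. We defeat every protocol that makes at most $mm'$ probes.

The adversary keeps a *live interval* $(\lambda,\mu)$, initially $(0,1)$. The spine is fixed up to the point $\lambda\mathbf 1-\eta r^3$, with $\sigma=-\eta$. It is also fixed from the point $\mu\mathbf 1+\eta r^3$ onward, with $\sigma=\eta$.

The remaining answered probes are *live*, and their levels lie in $[\lambda+\rho/2,\mu-\rho/2]$. They form *groups*, which are the connected components obtained by joining levels at distance at most $\rho$. Each group has fewer than $m$ probes and is represented by a chain.

Suppose two points have spread at most $\rho/24$, and some coordinate of the second exceeds some coordinate of the first by $\Delta\ge\rho/2$. Their difference then has room at least $\Delta-\rho/4\ge\rho/4$. In particular, the chains of consecutive groups concatenate to a chain.

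*Moving an endpoint.* Let $\lambda'>\lambda$ lie between groups, at distance at least $\rho/2$ from all live levels. To move $\lambda$ to $\lambda'$, take the chain points with levels below $\lambda'$. Subtract $\eta r^4$ from those with owner 3, and $\eta r^3$ from the others. Extend the fixed spine through these points to $\lambda'\mathbf 1-\eta r^3$.

No earlier answer changes. Tight steps are unaffected, and other steps lose at most $6\eta$ of their room, so all rooms remain nonnegative. We move $\mu$ in the same way, adding instead of subtracting.

*Answering a probe of level $\alpha$.* If $\alpha\le\lambda-\eta$ or $\alpha\ge\mu+\eta$, answer from the fixed spine. Otherwise, let $S$ be the group that the probe would form with the live probes.

- If $|S|<m$ and $\alpha\in[\lambda+\rho/2,\mu-\rho/2]$, concatenate the chains involved and apply Lemma 3.4.
- Otherwise, move $\lambda$ to $\max S+\rho/2$, or move $\mu$ to $\min S-\rho/2$, whichever leaves the longer live interval. Then answer from the fixed spine.

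A move with $|S|<m$ shortens the live interval by at most $(m+1)\rho$. A move with $|S|\ge m$ shortens it by at most $(2m+1)\rho$ and then at worst halves it. Moves of the second kind use disjoint sets of probes, so there are at most $m'$ of them. The final live interval therefore has length at least
$$2^{-m'}-mm'(2m+1)\rho\ \ge\ \epsilon^{1/8}/2.$$

The protocol now outputs an allocation, and its first cut determines $\tau_1$ independently of the spine. The live interval contains a subinterval of length $\rho$ that is at distance at least $\rho$ from $\tau_1$ and from every live level. Move both endpoints to this subinterval, and join the two fixed parts by a segment.

The resulting spine agrees with all answers, and $|\sigma(\tau_1)|=\eta>C\epsilon$. By Lemma 3.3, the output is not $\epsilon$-envy-free. ∎

## 4 Moving Knife Protocols

Brânzei and Nisan formalize moving knife protocols and prove a simulation theorem [BN22, Theorem 7.1 of the arXiv version]. Suppose the densities lie between two positive constants. Then a moving knife protocol with a bounded number of steps and cuts can be simulated within error $\epsilon$, with no additional cuts, using $O(\log\frac1\epsilon)$ RW queries. Together with Theorem 3.2, this gives the following.

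**Corollary 4.1.** *No RW moving knife protocol in the sense of [BN22], with a bounded number of steps, computes connected envy-free allocations for five or for six players.*

## 5 Discussion

With Theorems 3.1 and 3.2, the deterministic query complexity is $\Theta(\log\frac1\epsilon)$ for three and four players and $\Theta(\log^2\frac1\epsilon)$ for five and six. From seven players on it is polynomial in $1/\epsilon$, and we do not determine the exponent.

Two other questions remain. Our adversary is adaptive, so it gives no lower bound for randomized protocols. Also, Theorem 3.1 bounds only the number of queries, and we do not know whether the protocol can be made to run in polylogarithmic time.

## Appendix A: Upper Bound

Throughout, $n=6$. Put $\gamma=\epsilon/12$ and $r=242$. Choose $\eta=\epsilon^{O(1)}$ with $1/\eta$ an integer and $6\eta(7/\gamma)^{5r^2}\le\epsilon/8$.

The *known points* are $0$, $1$ and the answers to cut queries. Every player evaluates every known point. The protocol stops as soon as some allocation with cuts at known points is $\epsilon$-envy-free. All statements below assume that it has not stopped.

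### A.1 Candidates

A *completion* is a tuple $F$ of continuous nondecreasing functions that agree with the true functions $V_e([0,\cdot])$ at the known points. The completions form a convex set. For a completion $F$ and cuts $x$, put
$$u_j=\sum_eF_e(x_j)\in[0,6],\qquad w_{ej}=F_e(x_j)-F_e(x_{j-1})+\gamma(u_j-u_{j-1}).$$

Player $e$ *demands* the pieces $j$ that maximize $w_{ej}$. In the resulting demand graph, $N(S)$ denotes the set of players who demand a piece in $S$. The pieces in $O=\{1,2,6\}$ are *outer*, and the others are *inner*. We say $O$ *splits* if it is a union of two nonempty parts with disjoint sets of demanders.

We use the topological degree for upper semicontinuous maps with nonempty compact convex values in Euclidean space [CL69]. It is defined on bounded open sets with no zero on the boundary. It extends the Brouwer degree, is additive over disjoint open sets covering the zeros, and vanishes when there is no zero. It is invariant under homotopies with no zero on the boundary.

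**Lemma A.1.** *There is a set of pairs $(F,x)$, called candidates, whose demand graphs satisfy the following.*

1. *There is a perfect matching.*
2. *$|N(S)|>|S|$ for every nonempty $S\subseteq O$, and for $S=\{1,l\}$ with $l$ inner.*
3. *If $O$ splits, every inner piece has a demander in $N(O)$.*
4. *If two players lie outside $N(O)$, then neither is the only demander of piece 3, and neither forms a connected component with piece 4 alone.*
5. *If $N(1),N(2),N(6)$ are pairwise disjoint, then $N(l)\not\subseteq N(2)$ for every inner $l$.*

*Every clopen (closed and open) set of candidates has an integer index, computable without queries. The index is additive, and the set of all candidates has index $\pm1$. A set of nonzero index is nonempty, and further queries do not change its index.*

*Proof.* Let $\mathcal C$ be the set of matrices $w$ with $|N(S)|>|S|$ for all nonempty $S\subseteq O$. For some $w\in\mathcal C$ we prescribe a probability distribution $\lambda$ on the players:

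- If two players lie outside $N(O)$, it is uniform on them.
- If $O$ splits and one player lies outside $N(O)$, it is concentrated on that player.
- If $N(1),N(2),N(6)$ are pairwise disjoint, it is uniform on $N(2)$.

In $\mathcal C$ we have $|N(O)|\ge4$, and $|N(O)|\ge5$ if $O$ splits. So each case persists, with the same $\lambda$, in every subgraph that arises in $\mathcal C$. Nearby matrices have subgraphs as their demand graphs. Hence the finitely many sets $\mathcal O_\lambda$ on which a given $\lambda$ is prescribed are disjoint and open in $\mathcal C$.

For arbitrary $w$, let $\Lambda(w)$ be the convex hull of those $\lambda$ that minimize the distance from $w$ to $\mathcal O_\lambda$. This map is upper semicontinuous, and it equals $\{\lambda\}$ on $\mathcal O_\lambda$.

Put $\beta=(9,1,-4,-8,-8,1)$. For $\lambda\in\Lambda(w)$, let each player $e$ distribute mass $1-9\lambda_e/100$ among the pieces they demand. Let $\Phi_F(x)$ be the set of all resulting vectors
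$$\big(\text{mass on piece }j-1-\beta_j/100\big)_{j=1}^6.$$
These vectors sum to zero. The map $\Phi_F$ is upper semicontinuous, with nonempty compact convex values. The candidates are the pairs with $0\in\Phi_F(x)$.

At a candidate, $|S|+\beta(S)/100\le|N(S)|-9\lambda(N(S))/100$ for every $S$. This gives Hall's condition. It also shows that
$$|N(S)|=|S|\quad\Longrightarrow\quad\beta(S)+9\lambda(N(S))\le0.$$
Property 2 follows because $\beta(S)>0$ for those sets. So $w\in\mathcal C$, and the prescribed $\lambda$ applies. Properties 3 and 5 and the first part of property 4 follow by taking $S=\{l\}$, $S=\{2,l\}$ and $S=\{3\}$, respectively. For the second part of property 4, the player's mass $1-4.5/100$ differs from the mass $1-8/100$ on piece 4.

An empty piece is never demanded. So the linear homotopy from $\Phi_F$ to $(x_j-x_{j-1}-\frac16)_j$ has no zero on the boundary of the simplex of cuts, and $\Phi_F$ has degree $\pm1$.

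Give completions the uniform topology. The index of a clopen set is the degree of $\Phi_F$ on a small neighborhood of the zeros that the set contains. Over a segment of completions, the set and its complement are disjoint compact sets. By homotopy invariance, the index is therefore independent of $F$. Queries only shrink the set of completions, so they preserve it. ∎

The protocol maintains a clopen *active set* of nonzero index, initially the set of all candidates. Whenever we partition it into clopen parts, the protocol keeps a part of nonzero index. From now on, "candidate" means active candidate.

A candidate is *linked* if some player demands two outer pieces. Let $\pi=(A,P,R)$ be an ordered partition of the players into pairs. Let $C_\pi$ be the set of candidates such that

- $A\subseteq N(1)$, $P\subseteq N(2)$ and $R\subseteq N(6)$;
- every inner piece $l$ has $N(l)\not\subseteq A$ and $N(l)\not\subseteq P$.

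Members of these sets are *central*. The linked candidates and the sets $C_\pi$ are closed, and by Lemma A.1 they cover all candidates. A candidate that lies in two different sets $C_\pi$ is linked.

Relative to $\pi$, an *up-edge* joins a player of $A\cup R$ to piece 2, or a player of $R$ to piece 1. A *down-edge* joins a player of $A\cup P$ to piece 6, or a player of $P$ to piece 1. Every linked candidate has an edge of at least one of these kinds. A linked candidate is

- *upper* if it has an up-edge and $R\subseteq N(\{2,6\})$;
- *lower* if it has a down-edge and $P\subseteq N(\{2,6\})$;
- a *$\pi$-corner* if it is both or neither.

Being upper and being lower are closed conditions. A corner has edges of both kinds. Indeed, a linked candidate without a down-edge has $N(6)=R$, so it is upper and not lower. The other case is symmetric.

### A.2 Comparing Candidates

Let $d=(d_1,\dots,d_5)$ be a vector of signs describing how the cuts move from a candidate $p$ to a candidate $q$. Put $d_0=d_6=0$. Piece $j$ is *fixed* if $d_{j-1}=d_j=0$. Otherwise it *grows* if $d_{j-1}\le0\le d_j$, and it *shrinks* if $d_{j-1}\ge0\ge d_j$. The remaining pieces *slide*.

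If $d\ne0$, some piece grows and some piece shrinks. If $d_2\ge0\ge d_5$ and $(d_2,\dots,d_5)\ne0$, some inner piece shrinks. With the inequalities reversed, some inner piece grows.

We call $(p,q,d)$ *compatible* if
$$N_p(S)\cap N_q(T)=\emptyset\tag{1}$$
whenever every piece of $S$ grows or is fixed, every piece of $T$ shrinks or is fixed, and $S$ or $T$ contains no fixed piece.

**Lemma A.2.** *Let $(p,q,d)$ be compatible, with $d\ne0$.*

*(a) If $p$ and $q$ are linked and have the same demand graph, then $d_1\ne0$.*

*(b) If $p,q\in C_\pi$, then $d_2$ and $d_5$ are nonzero and equal.*

*Proof.* (a) Suppose $d_1=0$. Then piece 1 is fixed and no outer piece slides. By (1), two non-sliding pieces with a common demander behave alike.

Suppose an outer piece grows. Then $O$ splits. Since two outer pieces have a common demander, no outer piece shrinks. So a shrinking piece is inner and has no demander in $N(O)$, contrary to Lemma A.1(3). The case of a shrinking outer piece is symmetric.

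Thus all outer pieces are fixed. A growing piece and a shrinking piece then have disjoint sets of demanders outside $N(O)$. So two players lie outside $N(O)$, and each growing or shrinking piece has exactly one demander. Piece 3 cannot slide, so it is fixed by Lemma A.1(4). Pieces 4 and 5 therefore change in opposite ways. Piece 4 now forms a component with its demander, again contrary to Lemma A.1(4).

(b) If the claim fails, we may exchange $p$ and $q$ if necessary and assume $d_2\ge0\ge d_5$. Suppose $(d_2,\dots,d_5)\ne0$, so that an inner piece $l$ shrinks. If $d_1\ge0$, then (1) with $S=\{1,6\}$ gives $N_q(l)\subseteq P$. If $d_1\le0$, then $S=\{2,6\}$ gives $N_q(l)\subseteq A$. Both are impossible.

So only $d_1$ is nonzero, and we may assume it is positive. Then $A$ is disjoint from $N_q(\{2,\dots,6\})$, which has at least five players. This is a contradiction. ∎

**Definition 3.** A *configuration* is a finite list of candidates with total preorders $\preceq_1,\dots,\preceq_5$. Each member is designated either as a *$\pi$-point*, which must lie in $C_\pi$, or as a $\pi$-corner, for some $\pi$. We require that:

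- every pair is compatible with the signs given by the preorders;
- $p\preceq_jq$ whenever $u_j(p)\le u_j(q)+\eta$;
- two members are never tied in $\preceq_2$ or $\preceq_5$, unless both are designated as corners.

We say $p$ is *left* of $q$, and $q$ is *right* of $p$, if $p\preceq_1q$. We say $p$ is *below* $q$, and $q$ is *above* $p$, if $p\prec_2q$ and $p\prec_5q$. By Lemma A.2(b), of any two $\pi$-points one is below the other.

**Lemma A.3.** *In a configuration the following hold.*

*(a) Suppose $p$ is left of $q$, with $q\prec_2p$ and $p\prec_5q$. Then $q$ is not central. If $p$ is a $\pi$-point, then $q$ is not a $\pi$-corner.*

*(b) If $q$ has $\pi$-points above it on its left and on its right, it has no up-edge. If it has $\pi$-points below it on both sides, it has no down-edge.*

*(c) Suppose a $\pi'$-point $q$ has $\pi$-points on its left and on its right that lie on the same side of $q$ in $\preceq_2$. Then $\pi'=\pi$.*

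*Proof.* (a) From $p$ to $q$, pieces 2 and 6 shrink and some inner piece $l$ grows. By (1), $N_p(\{1,l\})$ and $N_q(\{2,6\})$ are disjoint, so each has exactly three players. Hence $q$ is not central.

If $p\in C_\pi$, then $N_q(\{2,6\})$ is $P\cup R$ with one player removed. If that player is in $P$, then $q$ is not lower. It is upper, because one of the demanders of piece 2 is in $R$. If that player is in $R$, then symmetrically $q$ is lower and not upper.

(b) Apply (1) from the $\pi$-point to $q$. For points above $q$, use $(S,T)=(\{1,6\},\{2\})$ on the left and $(\{6\},\{1\})$ on the right. For points below $q$, use $(\{1\},\{6\})$ on the left and $(\{2\},\{1,6\})$ on the right.

(c) Consider two central members $p\prec_2p'$, with partitions $(A,P,R)$ and $(A',P',R')$.

First suppose $p'$ is left of $p$. By (a), $p\prec_5p'$. Then (1) shows that $P$ is disjoint from $A'\cup R'$, so $P=P'$.

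Next suppose $p$ is left of $p'$ and $P=P'$. If $p'\prec_5p$, some inner piece $l$ shrinks, and (1) gives $N_{p'}(l)\subseteq P=P'$, which is impossible. So $p\prec_5p'$. Then (1) gives $A\cap R'=\emptyset$, so the partitions are equal.

The hypothesis of (c) supplies one pair of each kind. ∎

### A.3 Eliminating Patterns

A *family* is a subset of some $C_\pi$, or a set of $\pi$-corners. A *list along $u_j$*, for $j\in\{1,2\}$, is a sequence of families $X_1,\dots,X_k$. It is *realized* if there are $p_i\in X_i$ and integers $m_1\le\dots\le m_k$ with $u_j(p_i)\in[m_i\eta,(m_i+1)\eta]$.

A *pattern* is a collection of lists with at most 11 entries in total. It is realized if all its lists are. A *model* of a pattern is a configuration with one member from each entry, in which every list along $u_j$ is ordered by $\preceq_j$. A pattern is *impossible* if it cannot have a model.

**Lemma A.4.** *Each of the following can be achieved with $O(\log\frac1\epsilon)$ queries, where $I$ is a given closed interval of length at most $\eta$.*

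*(a) No linked candidate has $u_1\in I$.*

*(b) No central candidate has $u_2\in I$.*

*(c) A given impossible pattern is not realized.*

*Proof.* For (a), treat each demand graph in turn, and for (b), each partition. Regard the candidates to be removed as a pattern with a single entry.

The *signature* of a realization records its integers $m_i$ and the integers $\lfloor F_e(x_j)/\eta\rfloor$ of all its members. Let $\Sigma$ be the set of signatures of realizations, so that $|\Sigma|\le\eta^{-O(1)}$. It suffices to halve $|\Sigma|$ with $O(1)$ queries.

Let $K$ be a large constant. For each field $\lfloor F_e(x_j)/\eta\rfloor$, take its $K$-quantiles under the uniform distribution on $\Sigma$. For each quantile $k$, ask $Cut_e$ at those of the values $(k-1)\eta,\dots,(k+2)\eta$ that lie in $[0,1]$. Suppose more than half of $\Sigma$ survives.

*Separated representatives.* Call two candidates *separated* if, for every $j$, one of the following holds:

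- a known point lies weakly between their $j$th cuts;
- both cuts lie in a gap between consecutive known points that is worth at most $\eta$ to every player.

If two candidates are not separated, then for some $e$ and $j$ their integers $\lfloor F_e(x_j)/\eta\rfloor$ lie in a common interval containing none of the corresponding quantiles. For two independent random surviving signatures, this has probability $O(1/K)$. So for large $K$ there are $r$ realizations such that members of different realizations are separated.

Go through each list in order. For each entry $X_i$, repeat the following 22 times: among the unused realizations, pick one with the least $m_i$, take its member of $X_i$, and mark the realization as used. The chosen integers are nondecreasing along each list. We obtain 22 *copies* of every entry, all pairwise separated.

*Rounding.* Put $\Lambda=7/\gamma$. Some $\theta=6\eta\Lambda^i$ with $0\le i\le5r^2$ has no difference $|u_j(p)-u_j(q)|$ between copies in $(\theta,\Lambda\theta]$. Tie $p$ and $q$ in $\preceq_j$ if this difference is at most $\theta$, and otherwise order them by $u_j$. These relations are total preorders, and they respect the order of the lists.

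Consider how $F_e(x_j)+\gamma u_j$ changes from one copy to another. If $d_j=0$, separation shows that it changes by at most $2\theta$. If $d_j\ne0$, a known point lies between the two cuts. The change then has sign $d_j$ and size more than $7\theta$.

So for pieces $i\in S$ and $i'\in T$ as in (1), the difference $w_{ei}-w_{ei'}$ increases by more than $7\theta-6\theta>0$. Player $e$ thus cannot demand $i$ at the first copy and $i'$ at the second. Hence all pairs are compatible.

Suppose two copies are tied in all five preorders. Each cut of the first is then within value $\theta$, for every player, of a known point. These known points are in increasing order, because each piece is worth at least $\frac16-5\gamma$ to its owner in the perfect matching. They give an allocation with envy at most $6\gamma+4\theta\le\epsilon$, so the protocol would have stopped. Hence $d\ne0$ for every pair.

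In cases (a) and (b), this contradicts Lemma A.2. In case (c), first choose any copy of each corner entry. The copies of a central entry are pairwise untied in $\preceq_2$ and $\preceq_5$, by Lemma A.2(b). So each member already chosen ties with at most two of them. We can therefore choose the central members one at a time without creating ties. This gives a model, a contradiction. ∎

We say that we *clear* $u_1=t$ or $u_2=s$ when we apply (a) or (b) to that value.

**Lemma A.5.** *Suppose constantly many lists along $u_j$ are not realized. Then $[0,6]$ can be divided into $O(1)$ closed intervals such that, for every interval and every list, some family of the list has no member with $u_j$ in that interval.*

*Proof.* For one list, put $m_0=0$. Let $m_i\ge m_{i-1}$ be least such that $X_i$ has a member with $u_j\in[m_i\eta,(m_i+1)\eta]$. This process fails at some $i$, and then we set $m_i=6/\eta$ and stop. Each nondegenerate interval $[m_{i-1}\eta,m_i\eta]$ misses $X_i$. For several lists, take the common refinement. ∎

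### A.4 Splitting the Active Set

Given $s$, write $L_\pi=C_\pi\cap\{u_2\le s\}$ and $H_\pi=C_\pi\cap\{u_2\ge s\}$. We call these candidates *low* and *high*.

A *bridge* for $(\pi,s)$ is a list $(L_\pi,H_\pi,Y,L_\pi,H_\pi)$ along $u_1$, where $Y$ is a set of $\pi$-corners. It is *opening* if $u_2\ge s$ on $Y$, and *closing* if $u_2\le s$ on $Y$.

In a configuration, the *band* of a $\pi$-corner $y$ consists of the $\pi$-points that are neither above nor below $y$. A $\pi$-point between two band points is in the band. A $\pi$-point below $y$ is below every band point, and one above $y$ is above every band point.

**Lemma A.6.** *Suppose a configuration contains a model $(l,h,y,l',h')$ of a bridge. If the bridge is opening, then every $\pi$-point left of $y$ is in the band, and none right of $y$ is. Moreover, $l'$ is below $y$ and $h'$ is above $y$. If the bridge is closing, the same holds with left and right exchanged, and with $l,h$ in place of $l',h'$.*

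*Proof.* For an opening bridge, $l,l'\prec_2y$. By Lemma A.3(a), $l'$ is below $y$. Since $y$ has a down-edge, Lemma A.3(b) shows that no $\pi$-point left of $y$ is below it. Thus $y\prec_5l$.

Comparison with $l$ now shows that every $\pi$-point $p$ with $y\prec_2p$ is above $y$. So band points satisfy $p\prec_2y\prec_5p$. By Lemma A.3(a), none of them is right of $y$. The point $h'$ is above $l$ and is not in the band, so it is above $y$. Since $y$ has an up-edge, no $\pi$-point left of $y$ is above it.

For a closing bridge, $y\prec_2h,h'$. By the second part of Lemma A.3(a), $h$ is above $y$. So no $\pi$-point right of $y$ is above it, and $h'\prec_5y$.

Comparison with $h'$ shows that band points satisfy $y\prec_2p$ and $p\prec_5y$. By Lemma A.3(a), none of them is left of $y$. The point $l$ is below $h'$ and is not in the band, so it is below $y$. Hence no $\pi$-point right of $y$ is below it. ∎

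The *zone* $[t,t']$ is the set of candidates with $t\le u_1\le t'$. A *left seal* is a relatively clopen subset of the zone that contains every central candidate with $u_1=t$, no candidate with $u_1=t'$, and no linked candidate. A *right seal* is defined by exchanging $t$ and $t'$.

**Lemma A.7.** *Given $\pi,s,t,t'$, with $O(\log\frac1\epsilon)$ queries we can reach one of three outcomes:*

1. *no opening bridge for $(\pi,s)$ with its corner in $[t,t']$ is realized;*
2. *no member of $C_\pi$ has $u_1\le t$;*
3. *we have a left seal of $[t,t']$.*

*The same holds for closing bridges, with $u_1\ge t'$ in outcome 2 and a right seal in outcome 3.*

*Proof.* Start with the pattern formed by the bridge in outcome 1 and the one-entry list $C_\pi\cap\{u_1\le t\}$. In a model, let $p$ be the member of the latter. By Lemma A.6, $p$ is in the band, so $l'$ is below $p$ and $h'$ is above $p$. We claim that adding either of the following lists makes the pattern impossible.

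The first is the one-entry list $C_{\pi'}\cap\{u_1=t\}$, for any $\pi'\ne\pi$. Its member $q$ has $p$ on its left and $l',h'$ on its right. One of $l',h'$ lies on the same side of $q$ in $\preceq_2$ as $p$ does. This contradicts Lemma A.3(c).

The second is the list $(X,W,X)$ along $u_2$. Here $X=C_\pi\cap\{u_1=t\}$, and $W$ consists of the members of $C_\pi$ in the zone that are linked or have $u_1=t'$. The two members of $X$ are in the band, so the member $q$ of $W$ is too. Hence $q$ is not right of $y$, so $u_1(q)\ne t'$ and $q$ is linked. But $q$ has $\pi$-points above and below it on its left, namely those from $X$. It also has such points on its right, namely $h'$ and $l'$. This contradicts Lemma A.3(b).

Apply Lemma A.4(c) to all these patterns. If neither outcome 1 nor outcome 2 holds, then the added lists are not realized. Lemma A.5 divides the $u_2$-axis into intervals, each of which misses $X$ or $W$. Clear their endpoints. The members of $C_\pi$ in the zone whose $u_2$ lies in an interval that meets $X$ now form a left seal.

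For closing bridges, exchange left and right. ∎

**Lemma A.8.** *Suppose no bridge for $(\pi,s)$ is realized. With $O(\log\frac1\epsilon)$ queries, the active set can be partitioned into two clopen parts, one containing $L_\pi$ and the other containing $H_\pi$.*

*Proof.* Clear $u_2=s$, so that no central candidate is both low and high. For $\pi'\ne\pi''$, the list $(L_{\pi'},H_{\pi''},L_{\pi'})$ along $u_1$ is impossible by Lemma A.3(c). Lemmas A.4 and A.5 therefore give $O(1)$ zones, each of one of two kinds:

- *one-sided*: its central candidates are all low or all high;
- *mixed*: it has both low and high central candidates, and they all belong to a single partition.

Merge adjacent mixed zones that have the same partition. At each boundary between zones, the central candidates are now all low or all high. No candidate has $u_1\in\{0,6\}$. Clear all the boundaries.

We give each zone a locally constant labeling by "low" and "high" that is correct on the central candidates at its boundaries. These labelings then agree where zones meet. A one-sided zone gets a constant label.

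In a mixed zone with partition $\pi'$, apply Lemma A.7 to both kinds of bridge. Suppose a bridge for $(\pi',s)$ with its corner in the zone is still realized. Then $\pi'\ne\pi$. Either one boundary has no central candidate, or we have a seal. In the first case use a constant label. In the second, label the seal like the boundary it contains, and label the rest of the zone like the other boundary.

Now suppose no such bridge is realized. By Lemma A.3(b), the following lists along $u_1$ are impossible:
$$(H_{\pi'},\ \{p\in L_{\pi'}\text{ with an up-edge}\},\ H_{\pi'}),\qquad(L_{\pi'},\ \{p\in H_{\pi'}\text{ with a down-edge}\},\ L_{\pi'}).$$
Eliminate them. Apply Lemma A.5 to them and to the two bridges, and clear the new boundaries.

A one-sided subzone gets a constant label. Any other subzone has no $\pi'$-corner, no low candidate with an up-edge, and no high candidate with a down-edge. There, label central candidates correctly, label upper candidates high, and label lower candidates low. These rules agree where they overlap, and they define two disjoint closed sets that cover the subzone.

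Mixed zones of other partitions contain no member of $C_\pi$. So every member of $C_\pi$ is labeled correctly. ∎

*Proof (of Theorem 3.1).* We first remove all candidates that are both linked and central, treating the constantly many partitions in turn. Fix $\pi$. Let $\Omega$ be the set of pairs $(\lfloor u_1/\eta\rfloor,\lfloor u_2/\eta\rfloor)$ over the linked members of $C_\pi$. We show how to shrink $|\Omega|$ by a factor $9/10$ with $O(\log\frac1\epsilon)$ queries.

Let $s_1/\eta,s_2/\eta,s_3/\eta$ be the quartiles of the second coordinate on $\Omega$. Let $t_1/\eta,t_2/\eta$ be the $\frac1{10}$ and $\frac9{10}$ quantiles of the first coordinate. Apply Lemma A.4(b) to each interval $[s_i,s_i+\eta]$, and Lemma A.4(a) to each interval $[t_i,t_i+\eta]$. Each side of each of these five thresholds now holds at most $\frac9{10}$ of the original pairs.

For each $s_i$, apply Lemma A.7 to opening bridges in $[t_1,6]$ and to closing bridges in $[0,t_2]$. Outcome 2 gives the required decrease. So does outcome 3: a left seal together with $\{u_1\le t_1\}$ is a clopen set that separates the linked candidates on the two sides of $t_1$, and a right seal does the same at $t_2$.

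Otherwise, every realized opening bridge for these thresholds has its corner at $u_1<t_1$. Likewise, every realized closing bridge has its corner at $u_1>t_2$.

For $i<j$, consider the pattern formed by opening bridges for $s_i$ and $s_j$ with corners at $u_1<t_1$, together with the one-entry list
$$X_{ij}=C_\pi\cap\{s_i\le u_2\le s_j,\ u_1\ge t_1\}.$$
This pattern is impossible. In a model, let $y$ be the rightmost of the two corners. The first low point for $s_i$ and the first high point for $s_j$ are left of $y$, so they lie in its band. The member of $X_{ij}$ is between them, so it also lies in the band. But it is right of $y$, contrary to Lemma A.6. The mirror pattern, with closing bridges and $u_1\le t_2$, is impossible in the same way.

Eliminate all these patterns. If some $X_{ij}$ or its mirror is empty, at most $\frac34+\frac1{10}$ of the original pairs remain. Otherwise, at most one of the three thresholds $s_i$ has a realized opening bridge, and at most one has a realized closing bridge. Lemma A.8 applies to a remaining threshold and gives the required decrease.

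Since $|\Omega|=O(\eta^{-2})$ initially, after $O(\log^2\frac1\epsilon)$ queries no candidate is both linked and central. The linked candidates and the central candidates now form two clopen sets, and we keep one of nonzero index.

If it is the linked set, bisect the range of $u_1$: clear the midpoint and keep a side of nonzero index. If it is the central set, do the same with $u_2$. After $O(\log\frac1\epsilon)$ bisections the range has length at most $\eta$, and Lemma A.4 empties the active set.

A set of nonzero index cannot be empty. So the protocol has stopped with a connected $\epsilon$-envy-free allocation within $O(\log^2\frac1\epsilon)$ queries. ∎
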